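# A short proof of Cesàro summability in superharmonically weighted Dirichlet spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mashreghi, Parisé and Ransford proved that Taylor series are $(C,\alpha)$-summable in every superharmonically weighted Dirichlet space when $\alpha>1/2$, and that $1/2$ is sharp. We give a short proof of both statements that uses no structure theory of these spaces. The key step is an inequality for Taylor partial sums, obtained from Parseval's identity and the Poisson inequality for the weight. It yields the stronger conclusion $\frac1{n+1}\sum_{k=0}^n\|s_kf-f\|^2\to0$.

## 1. Introduction

Let $\omega\not\equiv\infty$ be a positive superharmonic function on the unit disk $\mathbb D$, and let $dA$ be normalized area measure. For $f(z)=\sum_{j\ge0}a_jz^j$ holomorphic on $\mathbb D$, put
$$
D(f)=\int_{\mathbb D}|f'|^2\,\omega\,dA,\qquad \|f\|^2=|f(0)|^2+D(f).
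$$
The functions with $D(f)<\infty$ form the Hilbert space $\mathcal D_\omega$. The partial sums and Cesàro means of $f$ are
$$
s_kf=\sum_{j=0}^k a_jz^j,\qquad
\sigma_n^\alpha f=\sum_{j=0}^n\frac{A_{n-j}^\alpha}{A_n^\alpha}\,a_jz^j,
\qquad\text{where}\quad
A_n^\alpha=\frac{\Gamma(n+\alpha+1)}{\Gamma(\alpha+1)\,n!}.
$$

**Theorem 1** (Mashreghi–Parisé–Ransford [MPR]).

**(a)** *For every positive superharmonic $\omega$, every $f\in\mathcal D_\omega$ and every $\alpha>1/2$, we have $\sigma_n^\alpha f\to f$ in $\mathcal D_\omega$.*

**(b)** *For $\omega_1(z)=(1-|z|^2)/|1-z|^2$, there exists $f\in\mathcal D_{\omega_1}$ such that $\sigma_n^{1/2}f\not\to f$ in $\mathcal D_{\omega_1}$.*

### Previous proofs

The case $\alpha=1$ is due to Mashreghi and Ransford [MR]. The proof of Theorem 1 in [MPR], together with the results it imports, has six ingredients:

1. The representation of $\omega$ by Green and Poisson kernels, which writes $D$ as an integral of local Dirichlet integrals.
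2. The local Douglas formula of Richter–Sundberg [RS] and Aleman [A].
3. The Hadamard multiplier theorem of [MR], which uses 1 and 2 to transfer the problem to matrices on $\ell^2$.
4. Norm estimates for those matrices.
5. The density of polynomials in $\mathcal D_\omega$.
6. A Banach-space version of M. Riesz's equivalence between Cesàro means and discrete Riesz means.

Ingredient 6 can be avoided by estimating the Cesàro coefficients directly. Ghara, Gupta and Reza [GGR] do this for (a), and they extend the theorem to higher-order spaces with harmonic weights. They also replace 5 by an abstract lemma that upgrades weak convergence to norm convergence. Dellepiane, Mashreghi, Nasri and Verreault [DMNV] avoid 6 in both the upper and the lower bounds, and find the asymptotics of $\|\sigma_n^\alpha\|$ on $\mathcal D_{\omega_1}$ for $\alpha\le1/2$. These are the most direct proofs I know of, and they still rest on 1–4 or on higher-order analogues.

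### What is new

The proof below uses none of 1–6. Part (a) follows by Cauchy–Schwarz from the next theorem, which I have not found in the literature.

**Theorem 2.** *Let $\omega$ be positive and superharmonic, and let $f\in\mathcal D_\omega$. Then*
$$
(1-r^2)\sum_{k=0}^\infty r^{2k}D(s_kf)\le D(f)\qquad(0<r<1),\tag{1}
$$
*and*
$$
\frac1{n+1}\sum_{k=0}^n\|s_kf-f\|^2\longrightarrow0\qquad(n\to\infty).\tag{2}
$$

For part (b), the lower bound we reach is the one used in [MPR] and [DMNV]. The simplification is that we obtain it from one elementary integral and an explicit test polynomial.

### Two textbook facts

Write $P_r(t)=(1-r^2)/|1-re^{it}|^2$. If $u$ is superharmonic near $\overline{\mathbb D}$, the Poisson inequality [R, Theorem 2.4.1] says that $\int_0^{2\pi}u(e^{it})P_r(t)\frac{dt}{2\pi}\le u(r)$. Taking $u(\zeta)=\omega(\zeta z)$ gives
$$
\int_0^{2\pi}\omega(e^{it}z)P_r(t)\,\frac{dt}{2\pi}\le\omega(rz)\qquad(z\in\mathbb D,\ 0<r<1).\tag{3}
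$$
This is our only use of superharmonicity.

Next, $A_n^\alpha=\sum_{j=0}^nA_j^{\alpha-1}$ for $\alpha>0$, and $A_n^\beta\asymp(n+1)^\beta$ for $\beta>-1$ [Z, Ch. III, §1]. Hence, for $\alpha>0$,
$$
\sigma_n^\alpha f=\sum_{k=0}^np_{n,k}\,s_kf,\qquad
p_{n,k}:=\frac{A_{n-k}^{\alpha-1}}{A_n^\alpha}\asymp\frac{(n-k+1)^{\alpha-1}}{(n+1)^\alpha},\qquad
\sum_{k=0}^np_{n,k}=1.\tag{4}
$$
Here $\asymp$ means that the ratio lies between positive constants depending only on the exponent.

## 2. Convergence for $\alpha>1/2$

**Proof of (1).** Fix $z\in\mathbb D$. We have $\zeta f'(\zeta z)=\sum_{j\ge1}ja_jz^{j-1}\zeta^j$, and dividing a power series by $1-\zeta$ replaces its coefficients by their partial sums. Thus
$$
\sum_{k=0}^\infty(s_kf)'(z)\,\zeta^k=\frac{\zeta f'(\zeta z)}{1-\zeta}\qquad(|\zeta|<1).
$$
Parseval's identity on the circle $\zeta=re^{-it}$ gives
$$
(1-r^2)\sum_{k=0}^\infty r^{2k}|(s_kf)'(z)|^2=\int_0^{2\pi}r^2|f'(re^{-it}z)|^2P_r(t)\,\frac{dt}{2\pi}.
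$$
Integrate against $\omega(z)\,dA(z)$. By Tonelli's theorem, the rotation $z\mapsto e^{it}z$, and (3),
$$
\begin{aligned}
(1-r^2)\sum_{k=0}^\infty r^{2k}D(s_kf)
&=\int_{\mathbb D}r^2|f'(rz)|^2\left(\int_0^{2\pi}\omega(e^{it}z)P_r(t)\,\frac{dt}{2\pi}\right)dA(z)\\
&\le\int_{\mathbb D}r^2|f'(rz)|^2\,\omega(rz)\,dA(z)\\
&=\int_{r\mathbb D}|f'|^2\,\omega\,dA\ \le\ D(f).\qquad\square
\end{aligned}
$$

**Proof of (2).** By (1), each $D(s_kf)$ is finite. Since $(s_kf+f)'\to2f'$ pointwise on $\mathbb D$, Fatou's lemma gives
$$
\varepsilon_k:=\max\{0,\ 4D(f)-D(s_kf+f)\}\longrightarrow0.
$$
As $s_kf-f$ vanishes at $0$, the parallelogram law gives
$$
\|s_kf-f\|^2=2D(s_kf)+2D(f)-D(s_kf+f)\le2\bigl[D(s_kf)-D(f)\bigr]+\varepsilon_k.
$$
Average this inequality with the weights $(1-r^2)r^{2k}$, which sum to $1$. By (1), the bracket has average at most $0$. Therefore
$$
(1-r^2)\sum_{k=0}^\infty r^{2k}\|s_kf-f\|^2\le(1-r^2)\sum_{k=0}^\infty r^{2k}\varepsilon_k\longrightarrow0\qquad(r\to1^-).
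$$
Take $r^2=n/(n+1)$. Then $(1-r^2)r^{2k}\ge\frac1{e(n+1)}$ for $0\le k\le n$, and (2) follows. $\square$

**Proof of Theorem 1(a).** Since $2\alpha-2>-1$, (4) gives
$$
\sum_{k=0}^np_{n,k}^2\asymp(n+1)^{-2\alpha}\sum_{j=1}^{n+1}j^{2\alpha-2}\asymp\frac1{n+1}.
$$
By (4), Cauchy–Schwarz and (2),
$$
\|\sigma_n^\alpha f-f\|^2\le\Bigl(\sum_{k=0}^np_{n,k}\|s_kf-f\|\Bigr)^2\le\frac{C_\alpha}{n+1}\sum_{k=0}^n\|s_kf-f\|^2\longrightarrow0.\qquad\square
$$

## 3. Failure at $\alpha=1/2$

**Proof of Theorem 1(b).** Take $\omega=\omega_1$ and $\alpha=1/2$. Since $\omega_1(\rho e^{it})=\sum_{l\in\mathbb Z}\rho^{|l|}e^{ilt}$, polar coordinates give, for $j,k\ge1$,
$$
\langle z^j,z^k\rangle=2jk\int_0^1\rho^{\,j+k-1+|j-k|}\,d\rho=\min(j,k).
$$
This has two immediate consequences.

- The polynomials $e_k=z^k-z^{k+1}$, $k\ge1$, are orthonormal.
- If a polynomial $q$ is divisible by $z^m$, where $m\ge1$, then $\langle q,z^m\rangle=m\,q(1)$. Since $\|z^m\|^2=m$, it follows that $\|q\|^2\ge m|q(1)|^2$.

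Now $(s_je_k)(1)$ equals $1$ if $j=k$ and $0$ otherwise. So (4) gives $(\sigma_n^{1/2}e_k)(1)=p_{n,k}$ for $k\le n$. Put
$$
f_m=\sum_{k=m}^{2m}p_{2m,k}\,e_k,\qquad S_m=\sum_{k=m}^{2m}p_{2m,k}^2.
$$
Then $\|f_m\|^2=S_m$. The polynomial $q=\sigma_{2m}^{1/2}f_m$ is divisible by $z^m$ and has $q(1)=S_m$. Hence, by (4),
$$
\frac{\|\sigma_{2m}^{1/2}f_m\|^2}{\|f_m\|^2}\ge mS_m\asymp\frac m{2m+1}\sum_{j=1}^{m+1}\frac1j\longrightarrow\infty.
$$
Because $\omega_1$ is bounded away from zero near $0$, the Taylor coefficients are continuous functionals on $\mathcal D_{\omega_1}$, so each $\sigma_n^{1/2}$ is a bounded operator. The Banach–Steinhaus theorem now gives $f\in\mathcal D_{\omega_1}$ with $\sup_n\|\sigma_n^{1/2}f\|=\infty$. $\square$

## 4. Remarks

**Partial sums.** The density of polynomials in $\mathcal D_\omega$ is a consequence of (2). More precisely, although $s_kf$ need not converge to $f$, (2) shows that for each $\varepsilon>0$ the set $\{k:\|s_kf-f\|>\varepsilon\}$ has natural density zero.

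**Higher-order spaces.** Let $d\ge1$ be an integer, let $v:[0,1)\to(0,\infty)$ be non-increasing, and put
$$
Q(f)=\int_{\mathbb D}|f^{(d)}(z)|^2\,v(|z|)\,\omega(z)\,dA(z).
$$
The weight $v(|z|)\omega(z)$ still satisfies (3), since $v(|z|)\le v(r|z|)$. The generating function of $(s_kf)^{(d)}(z)$ is $\zeta^df^{(d)}(\zeta z)/(1-\zeta)$, and $r^{2d}\le r^2$. So Section 2 applies with $Q$ in place of both $D$ and $\|\cdot\|^2$. It gives $Q(\sigma_n^\alpha f-f)\to0$ whenever $Q(f)<\infty$ and $\alpha>1/2$. The case where $\omega$ is harmonic and $v(\rho)=(1-\rho^2)^{d-1}$ is the convergence statement of [GGR, Theorem 1.1].

**Sources of the ideas.** Statement (2) is a norm version of strong summability in the sense of Hardy and Littlewood [HL]; see [Z, Ch. XIII] for background. Applying Parseval's identity to the generating function of the partial sums is a classical device in that subject. So is the passage by Cauchy–Schwarz to $(C,\alpha)$-summability. The observation made here is that the kernel produced by Parseval's identity is exactly the Poisson kernel, which a superharmonic weight absorbs with constant $1$.

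The use of Fatou's lemma adapts the standard proof of F. Riesz's theorem that almost everywhere convergence and convergence of norms imply convergence in $L^p$. The identity $\langle z^j,z^k\rangle=\min(j,k)$ is well known, and is the polynomial case of the formula in [RS].
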